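\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\let\eps=\varepsilon
\let\phi=\varphi
\def\EE{\mathbb E}
\def\PP{\mathbb P}

\begin{document}

\title{The local density problem for small and for large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Faudree, Rousseau, and Schelp asked for the least $\beta(\alpha)$ such that every triangle-free graph on $n$ vertices has $\lfloor\alpha n\rfloor$ vertices spanning at most $\beta(\alpha)n^2$ edges. We solve this problem asymptotically for small sets by showing that $\beta(\alpha)=(4/27+o(1))\alpha^3$ as $\alpha\to0$. The lower bound comes from random subsets of generalised quadrangles. For large sets we consider $K_{r+1}$-free graphs, where Chung and Graham conjectured the Tur\'an graph to be extremal whenever $\alpha\ge1/2$. We prove this for all $r$ if $\alpha\ge4/5$, and for all sufficiently large $r$ if $\alpha>1/2$ is fixed.
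\end{abstract}

\maketitle

\section{Introduction}

Following~\cite{BMRS}, we call a graph on $n$ vertices \emph{$(\alpha,\beta)$-dense} if it has more than $\beta n^2$ edges inside each set of $\lfloor\alpha n\rfloor$ vertices. For $r\ge2$ and $\alpha\in(0,1]$ let $\beta_r(\alpha)$ be the least $\beta$ for which all $(\alpha,\beta)$-dense graphs contain $K_{r+1}$, and write $\beta(\alpha)=\beta_2(\alpha)$. Tur\'an's theorem determines $\beta_r(1)$, and the \emph{local density problem} asks for the other values. It goes back to Erd\H{o}s~\cite{Er76} and was studied for general $\alpha$ by Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{EFRS}.

For triangles, Krivelevich~\cite{Kr} proved that $\beta(\alpha)=(2\alpha-1)/4$ when $\alpha\ge3/5$. Erd\H{o}s conjectured that $\beta(1/2)=1/50$, and Razborov~\cite{Ra} showed $\beta(1/2)\le27/1024$. Bedenknecht, Mota, Reiher, and Schacht~\cite{BMRS} established the conjectured bound for graphs homomorphic to an Andr\'asfai graph. Building on their theorem, Bispo, Mendon\c{c}a, and Mota~\cite{BMM} recently obtained it for all triangle-free graphs of minimum degree above $n/3$ (see also~\cite{KS06,NY}). Less is understood for $\alpha<1/2$, where Brandt~\cite{Br} used the Higman--Sims graph to refute part of a conjecture from~\cite{EFRS}.

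We do not settle Erd\H{o}s' conjecture. Our results concern the two ends of the range of~$\alpha$.

\subsection{Small sets in triangle-free graphs}
The order of magnitude of $\beta(\alpha)$ for small $\alpha$ is $\alpha^3$. An upper bound of this order appears in~\cite{EFRS}, and a lower bound follows by applying the expander mixing lemma to the pseudorandom triangle-free graphs of Alon~\cite{Al}. To our knowledge it was not known whether $\beta(\alpha)/\alpha^3$ converges. Our main result determines the limit.

\begin{theorem}\label{thm:small}
As $\alpha\to0$ we have
\[
	\beta(\alpha)=\Big(\frac4{27}+o(1)\Big)\alpha^3\,.
\]
Moreover, $\beta(\alpha)\le\frac{4\alpha^3}{27(1-\alpha)}$ holds for every $\alpha\in(0,1)$.
\end{theorem}

The constant can be explained as follows. In a triangle-free graph that is regular of degree $\delta n$ and has evenly distributed edges, one neighbourhood together with a part of a second one spans about $\delta^2(\alpha-\delta)n^2$ edges. This is largest for $\delta=2\alpha/3$. Theorem~\ref{thm:small} says that irregular graphs do no better, and that there are graphs in which no set is substantially sparser than these obvious ones.

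The second assertion cannot be obtained from the usual eigenvalue estimate. A $d$-regular triangle-free graph has an eigenvalue at most $-d^2/(n-d)$, so that estimate never certifies more than $(1/8+o(1))\alpha^3n^2$ edges. We start instead from the collinearity graph of a generalised quadrangle of order $(q,q^2)$. This graph has the required local density simply because every line meets a set in an integer number of points. It has many triangles, but all of them lie on lines. We pass to a random subset so sparse that its triangles can be destroyed at negligible cost, and show that the local density survives with the same constant.

Generalised quadrangles were used for related purposes by Dudek and R\"odl~\cite{DR} and by Conlon~\cite{Co}, who destroys the triangles by placing a random bipartite graph on each line. Random vertex subsets of pseudorandom graphs are central to the Ramsey constructions in~\cite{MuV,MaV}.

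\subsection{Large sets in graphs without a given clique}
For real $s\ge0$ let $\{s\}=s-\lfloor s\rfloor$ and
\[
	\phi(s)=\lfloor s\rfloor+\{s\}^2\,.
\]
In the balanced complete $r$-partite graph, the sparsest sets of a given size consist of some whole classes and a part of one more class. Consequently,
\[
	\beta_r(\alpha)\ge\tau_r(\alpha):=\frac{(\alpha r)^2-\phi(\alpha r)}{2r^2}\,.
\]
For $r=2$ and $1/2\le\alpha<17/30$ blow-ups of the pentagon give a better bound. For larger cliques the following is expected (see~\cite{CG} and the discussion in~\cite{KS03}).

\begin{conjecture}[Chung and Graham]\label{conj:CG}
If $r\ge3$ and $\alpha\in[1/2,1]$, then $\beta_r(\alpha)=\tau_r(\alpha)$.
\end{conjecture}

Answering a question from~\cite{EFRS}, Keevash and Sudakov~\cite{KS03} proved this for $\alpha\ge1-1/(2r^2)$. The case $r=3$ and $\alpha=1/2$ was settled by Reiher~\cite{Re}, after Liu and Ma~\cite{LM} had treated regular graphs. The interval covered by Keevash and Sudakov shrinks to a point as $r$ grows. We obtain an interval that does not depend on~$r$.

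\begin{theorem}\label{thm:all}
If $r\ge2$ and $\min\{\frac45,\frac34+\frac1{4r}\}\le\alpha\le1$, then $\beta_r(\alpha)=\tau_r(\alpha)$.
\end{theorem}

For large $r$ we can cover almost the whole conjectured interval.

\begin{theorem}\label{thm:large}
For every $\gamma>0$ there is an $r_0$ such that $\beta_r(\alpha)=\tau_r(\alpha)$ whenever $r\ge r_0$ and $\frac12+\gamma\le\alpha\le1$.
\end{theorem}

Section~\ref{sec:rep} introduces the representation of graphs used for all upper bounds. The two halves of Theorem~\ref{thm:small} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorems~\ref{thm:all} and~\ref{thm:large} are proved in Section~\ref{sec:cliques}.

\section{A continuous representation of graphs}\label{sec:rep}

A \emph{weighted graph} arises from a finite graph by replacing its vertices with disjoint half-open intervals. Two points are adjacent if the corresponding vertices are. In particular, points of the same interval are non-adjacent. We write $V$ for the union of the intervals and $N(x)$ for the neighbourhood of a point~$x$.

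By a \emph{set} in a weighted graph we mean a finite union $S\subseteq V$ of half-open intervals. Its measure is $|S|$, and $e(S)$ is half the measure of the adjacent pairs in $S\times S$. Up to rearranging intervals, every set induces a weighted graph. For a step function $f\colon V\to[0,1]$ we put
\[
	|f|=\int f\qquad\text{and}\qquad e(f)=\frac12\iint_{y\in N(x)}f(x)f(y)\,.
\]
These numbers depend only on the integrals of $f$ over the intervals representing vertices. Hence there is a set $S$ with $|S|=|f|$ and $e(S)=e(f)$, and we may use functions and sets interchangeably. The following standard rounding argument takes us back to finite graphs.

\begin{lemma}\label{lem:round}
Let the $n$ vertices of a graph $G$ be represented by intervals of equal length. If $|f|\ge\alpha|V|$, then some $\lfloor\alpha n\rfloor$ vertices of $G$ span at most $e(f)n^2/|V|^2$ edges.
\end{lemma}

\begin{proof}
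Let $z_v\in[0,1]$ be the average of $f$ on the interval of $v$. Then $\sum_v z_v\ge\alpha n$ and $\sum_{uv\in E(G)}z_uz_v=e(f)n^2/|V|^2$. If we increase one variable by $\xi$ and decrease another by $\xi$, the latter sum is a concave function of $\xi$. So without increasing it or changing $\sum_v z_v$, we can make all variables but at most one integral. At least $\lfloor\alpha n\rfloor$ of them then equal~$1$.
\end{proof}

\section{Sparse sets in triangle-free graphs}\label{sec:upper}

Since $s^2(\alpha-s)\le4\alpha^3/27$ for $s\in[0,\alpha]$, the upper bound in Theorem~\ref{thm:small} follows from the next proposition. In its proof we enlarge a largest neighbourhood until every outside point has many neighbours in it, and then complete it inside a second neighbourhood.

\begin{proposition}\label{prop:upper}
For every $\alpha\in(0,1)$ we have
\[
	\beta(\alpha)\le\max_{0\le s\le\alpha}\frac{s^2(\alpha-s)}{1-s}\,.
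\]
\end{proposition}

\begin{proof}
Consider a triangle-free weighted graph with $|V|=1$. By Lemma~\ref{lem:round} it suffices to find $f$ with $|f|\ge\alpha$ such that $e(f)$ is at most the stated maximum. Let $A$ be a neighbourhood of maximum measure $\Delta$. As $A$ is independent, we may assume $0<\Delta<\alpha$. Among the sets $S\supseteq A$ with $|S|\le\alpha$ choose one that minimises
\[
	e(S)-\int_0^{|S|}\frac{u(\alpha-u)}{1-u}\,du\,.
\]
The minimum exists because this expression is a continuous function of finitely many measures, which range over a compact set. Put
\[
	s=|S|\,,\qquad t=\frac{s(\alpha-s)}{1-s}\,,\qquad\text{and}\qquad h(x)=|N(x)\cap S|\,.
\]

Removing a short interval from $S\setminus A$ cannot decrease the expression, so $h\le t$ on $S\setminus A$. Every edge inside $S$ has an end in $S\setminus A$, whence
\begin{equation}\label{eq:eS}
	e(S)\le t(s-\Delta)\,.
\end{equation}
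If $s=\alpha$, then $t=0$ and we are done. Otherwise $t>0$, and adding a short interval to $S$ shows that $h\ge t$ on $V\setminus S$. Exchanging the order of integration gives
\[
	\int_{v\in S}\int_{x\in N(v)\setminus S}\frac t{h(x)}=\int_{x\in V\setminus S}t=s(\alpha-s)\,.
\]
Hence the inner integral is at least $\alpha-s$ for some $v\in S$. Let $f$ be $1$ on $S$, equal to $t/h$ on $N(v)\setminus S$, and $0$ elsewhere. Then $f$ takes values in $[0,1]$ and $|f|\ge\alpha$. Since $N(v)$ is independent, \eqref{eq:eS} yields
\[
	e(f)=e(S)+t\,|N(v)\setminus S|\le t(s-\Delta)+t\Delta=\frac{s^2(\alpha-s)}{1-s}\,.\qedhere
\]
\end{proof}

\section{Random subsets of generalised quadrangles}\label{sec:lower}

In this section all graphs are finite, $q$ is a large prime, and asymptotic notation refers to $q\to\infty$. The elliptic quadric in $\mathrm{PG}(5,q)$ is a generalised quadrangle of order $(q,q^2)$ (see~\cite{PT}). Thus there are a set $P$ of $N=(q+1)(q^3+1)$ points and a family of $(q^2+1)(q^3+1)$ lines with the following properties.
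\begin{itemize}
\item Every line has $q+1$ points and every point is on $q^2+1$ lines.
\item Two distinct points lie on at most one common line.
\item A point outside a line is collinear with exactly one point of that line.
\end{itemize}
Let $\Gamma$ be the graph on $P$ that joins distinct collinear points. By the last property, every triangle of $\Gamma$ lies on a line and any two points have at most $q^2+1$ common neighbours.

Let $R\subseteq P$ contain each point independently with probability $p$, where
\[
	\ell=\log q\,,\qquad p=\ell^6/q^2\,,\qquad\lambda=p(q^2+1)\,,\qquad\text{and}\qquad m=p(q^3+1)\,.
\]
Our graph $G$ has vertex set $R$. Two of its vertices are adjacent if they lie on a line that contains no third point of $R$. Thus $G$ is a triangle-free subgraph of $\Gamma[R]$.

For $f\colon R\to[0,1]$ we write
\[
	|f|=\sum_{x\in R}f(x)\,,\qquad d_f(x)=\sum_{y\in N_\Gamma(x)\cap R}f(y)\,,\qquad e_\Gamma(f)=\frac12\sum_{x\in R}f(x)d_f(x)\,,
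\]
and we identify sets with their indicator functions.

We use two standard inequalities (see~\cite[Chapter~2]{JLR}). If $Y$ is a sum of independent indicator variables and $t>0$, then Chernoff's inequality states that
\[
	\PP(|Y-\EE Y|\ge t)\le2\exp\big(-t^2/(2\EE Y+t)\big)\,.
\]
If $W$ counts the edges of a fixed graph that lie inside $R$, then Janson's inequality states that
\[
	\PP(W\le\EE W-t)\le\exp\big(-t^2/(2\overline\Delta)\big)\,.
\]
Here $\overline\Delta$ is the sum of $\PP(e\cup e'\subseteq R)$ over all ordered pairs of intersecting, possibly equal, edges $e$ and $e'$.

Fix $\eps\in(0,1/20]$ and set
\[
	\Phi(f)=(1-2\eps)|f|-e_\Gamma(f)/\lambda\,.
\]
We first bound $\Phi$ for a function chosen before $R$ is revealed.

\begin{lemma}\label{lem:fixed}
For every $F\colon P\to[0,1]$ and $u\ge0$ we have
\[
	\PP\big(\Phi(F|_R)>m+u\big)\le3e^{-\eps u/12}\,.
\]
\end{lemma}

\begin{proof}
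Consider first a non-empty set $X\subseteq P$ and put $y=p|X|$. On every line meeting $X$ choose a path through its points in $X$, and let $\Gamma_X$ be the union of these paths. This graph has maximum degree at most $2(q^2+1)$. A line with $k$ points in $X$ contributes at least $k-1$ and at most $k$ edges, so
\[
	(q^2+1)\big(|X|-q^3-1\big)\le e(\Gamma_X)\le(q^2+1)|X|\,.
\]
Hence the number $W$ of edges of $\Gamma_X$ inside $R$ satisfies
\[
	\lambda(y-m)\le\EE W\le\lambda y\qquad\text{and}\qquad\overline\Delta\le(1+4\lambda)\EE W\le5\lambda^2y\,.
\]
Let $z=\eps y+u/2$. If $|X\cap R|\le y+z$ and $W\ge\EE W-\lambda z$, then
\[
	\Phi(X\cap R)\le(1-2\eps)y+z-(y-m)+z=m+u\,.
\]
The first condition fails with probability at most $2e^{-z^2/(2y+z)}\le2e^{-\eps z/3}\le2e^{-\eps u/6}$. The factor $2$ can be dropped, as only the upper tail is involved. Since $z^2\ge2\eps yu$, the second condition fails with probability at most $e^{-z^2/(10y)}\le e^{-\eps u/5}$. Writing $c=\eps/12$, we obtain $\PP(\Phi(X\cap R)>m+u)\le2e^{-2cu}$ for all $u\ge0$, and therefore
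\begin{equation}\label{eq:moment}
	\EE\, e^{c(\Phi(X\cap R)-m)}\le1+\int_0^\infty ce^{cu}\cdot2e^{-2cu}\,du=3\,.
\end{equation}
This also holds for $X=\varnothing$.

Now let $X$ contain each point $x$ with probability $F(x)$, independently of the other points and of $R$. For every $R$ the expectation of $\Phi(X\cap R)$ over $X$ is $\Phi(F|_R)$. By Jensen's inequality, \eqref{eq:moment} remains true with $F|_R$ in place of $X\cap R$, and Markov's inequality concludes the proof.
\end{proof}

There are too many subsets of $R$ for a union bound. We therefore describe an extremal function by a small sample, in the spirit of the container method~\cite{KW} and of property testing~\cite{GGR}. An entropy term makes this description accurate enough to preserve the constant.

\begin{lemma}\label{lem:transfer}
With probability $1-o(1)$ every $S\subseteq R$ satisfies
\[
	e_\Gamma(S)\ge\lambda\big((1-10\eps)|S|-(1+\eps)m\big)\,.
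\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/\ell$, $\theta=\ell^{-2}$, and
\[
	\omega(z)=\min\big\{1,e^{(1-10\eps-z)/\eta}\big\}\,.
\]
For $T\subseteq P$ and $x\in P$ let $z_T(x)=|N_\Gamma(x)\cap T|/(\theta\lambda)$ and
\[
	F_T(x)=\begin{cases}e^{-\eps}\omega(z_T(x))&\text{if }z_T(x)\le3/2\,,\\0&\text{otherwise.}\end{cases}
\]
These functions do not depend on $R$. By Lemma~\ref{lem:fixed}, the inequalities
\begin{equation}\label{eq:union}
	\Phi(F_T|_R)\le m+\frac{24}\eps(|T|+1)\log N\qquad\text{for all }T\subseteq P
\end{equation}
hold with probability at least $1-3\sum_{t\ge0}N^tN^{-2(t+1)}=1-o(1)$. Fix a non-empty set $R$ satisfying them, and let $f\colon R\to[0,1]$ maximise
\[
	\Psi(f)=(1-10\eps)|f|-\frac{e_\Gamma(f)}\lambda+\eta\sum_{x\in R}f(x)\big(1-\log f(x)\big)\,,
\]
where $0\log0=0$. The last sum is non-negative for every function, so it suffices to show $\Psi(f)\le(1+\eps)m$.

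The derivative of $\Psi$ with respect to $f(x)$ is $1-10\eps-d_f(x)/\lambda-\eta\log f(x)$. Hence
\begin{equation}\label{eq:fixedpoint}
	f(x)=\omega\big(d_f(x)/\lambda\big)\qquad\text{for all }x\in R\,.
\end{equation}
Let $T$ contain each $x\in R$ independently with probability $\theta f(x)$, so that $\EE z_T(x)=d_f(x)/\lambda$. We have $(\eps\eta)^2\theta\lambda\ge\eps^4\ell^2$, which is much larger than $\log N$. By the inequalities of Chernoff and Markov there is thus an outcome with $|T|\le2\theta|f|$ in which every $x\in R$ satisfies
\begin{alignat*}{2}
	|z_T(x)-d_f(x)/\lambda|&\le\eps\eta&\qquad&\text{if }d_f(x)\le2\lambda\,,\\
	z_T(x)&>3/2&&\text{if }d_f(x)>2\lambda\,.
\end{alignat*}

If $z_T(x)\le3/2$, then the first line applies. As $\log\omega$ is $(1/\eta)$-Lipschitz, \eqref{eq:fixedpoint} gives $e^{-2\eps}f(x)\le F_T(x)\le f(x)$. If $z_T(x)>3/2$, then $d_f(x)/\lambda\ge5/4$ and so $f(x)\le e^{-1/(4\eta)}\le q^{-5}\le1/N$. Altogether we have $F_T|_R\le f$ and $\big|F_T|_R\big|\ge(1-2\eps)|f|-1$. Now~\eqref{eq:union} yields
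\[
	(1-4\eps)|f|-\frac{e_\Gamma(f)}\lambda\le\Phi(F_T|_R)+1\le m+\eps|f|+o(m)\,.
\]
Finally, $t(1-\log t)\le(1+\log N)(t+1/N)$ holds for all $t\in[0,1]$, and $1+\log N\le5\ell$. So the entropy term in $\Psi(f)$ is at most $5\eps(|f|+1)$, and we arrive at $\Psi(f)\le m+o(m)$.
\end{proof}

It remains to check that no small set loses many edges when we pass from $\Gamma[R]$ to $G$.

\begin{lemma}\label{lem:deleted}
With probability $1-o(1)$, every $S\subseteq R$ with $|S|\le2m$ spans at most $24000|S|$ edges of $\Gamma$ that do not belong to $G$.
\end{lemma}

\begin{proof}
We first show that the following statements hold with probability $1-o(1)$.
\begin{enumerate}[label=(\alph*)]
\item No line contains six points of $R$.
\item Any two points have at most $2\lambda$ common $\Gamma$-neighbours in $R$.
\item If $T\subseteq R$ and $1\le|T|\le12m$, then fewer than $5|T|$ points of $R\setminus T$ lie on lines that meet $T$ at least twice.
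\end{enumerate}
The expected number of lines violating (a) is $O(q^5(qp)^6)=o(1)$, and (b) follows from Chernoff's inequality.

Suppose that (b) holds and that $T\subseteq R$ has size $t\le12m$. Counting paths of length two shows that the average degree $d$ of $\Gamma[T]$ satisfies $d(d-1)\le2\lambda t\le q^{1+o(1)}$. Thus $T$ spans at most $tq^{0.55}$ edges of $\Gamma$. For any $t$-set $T\subseteq P$ with this last property, at most $tq^{1.55}$ further points lie on lines meeting $T$ twice. So the probability that (b) holds and (c) fails is at most
\[
	\sum_{t\ge1}N^t\binom{\lfloor tq^{1.55}\rfloor}{5t}p^{6t}\le\sum_{t\ge1}\big(Nq^{7.75}p^6\big)^t=\sum_{t\ge1}\big(q^{-1/4+o(1)}\big)^t=o(1)\,.
\]

Now assume (a) and (c), and let $S\ne\varnothing$ be as in the lemma. On each line with at least two points in $S$ and at least three points in $R$, choose a triple of points of $R$ at least two of which are in $S$. By (a) each such line carries at most ten edges of $\Gamma[R]$, so it suffices to show that there are at most $2400|S|$ triples.

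By (c) the union of $S$ and all triples has fewer than $6|S|$ points. If there were more than $2400|S|$ triples, then by repeatedly deleting points of low degree we would reach a non-empty subset $U$ of this union in which every point belongs to at least $400$ triples contained in $U$. Let $T$ contain each point of $U$ independently with probability $1/20$, and let $Z$ consist of the points of $U\setminus T$ that form a triple with two points of $T$. The triples through a given point are otherwise disjoint, and so
\[
	\EE|Z|\ge\frac{19}{20}\Big(1-\Big(1-\frac1{400}\Big)^{400}\Big)|U|>\frac{|U|}4=5\,\EE|T|\,.
\]
Some outcome has $|Z|>5|T|$. Then $T\ne\varnothing$ and $|T|\le12m$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
In view of Proposition~\ref{prop:upper} only the lower bound is left. Fix $\eps\in(0,1/20]$ and let $\alpha\to0$. By the prime number theorem we can choose a prime $q=(1+o(1))\frac3{2\alpha}$. Take a set $R$ that satisfies the conclusions of Lemmas~\ref{lem:transfer} and~\ref{lem:deleted} and has size $n=(1+o(1))pN=(1+o(1))qm$. Every set of $\lfloor\alpha n\rfloor=(3/2+o(1))m$ vertices of the triangle-free graph $G$ then spans at least
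\[
	\big(\tfrac12-16\eps-o(1)\big)\lambda m-48000m
\]
edges. Since $\lambda\to\infty$ and $\lambda m=(1+o(1))n^2/q^3$, we get
\[
	\beta(\alpha)\ge\big(\tfrac12-16\eps-o(1)\big)\Big(\frac{2\alpha}3\Big)^3\,.
\]
As $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{Graphs without a given clique}\label{sec:cliques}

We return to weighted graphs. It is now convenient to count non-edges. Put $\overline N(x)=V\setminus N(x)$ and $\overline d(x)=|\overline N(x)|$. Let $H(X,Y)$ be the measure of the non-adjacent pairs in $X\times Y$, and write $H(X)=H(X,X)=|X|^2-2e(X)$. Similarly, $H(f)=|f|^2-2e(f)$.

Given $s>0$ and an integer $r\ge s$, an \emph{$(r,s)$-counterexample} is a $K_{r+1}$-free weighted graph with $|V|=r$ in which every set $S$ of measure $s$ has $H(S)<\phi(s)$. By Lemma~\ref{lem:round}, if $\beta_r(\alpha)>\tau_r(\alpha)$, then there is an $(r,\alpha r)$-counterexample. We call a counterexample \emph{minimal} if $r$ is as small as possible for the given~$s$.

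We use the partition from Erd\H{o}s' proof of Tur\'an's theorem~\cite{Er70}, in the way F\"uredi~\cite{Fu} did in his proof of the stability theorem. In a $K_{r+1}$-free weighted graph set $R_1=V$. As long as $R_i\ne\varnothing$, choose $v_i\in R_i$ minimising $|\overline N(v_i)\cap R_i|$ and put
\[
	V_i=\overline N(v_i)\cap R_i\qquad\text{and}\qquad R_{i+1}=R_i\setminus V_i\,.
\]
The points $v_i$ form a clique. After adding empty classes we thus have a partition $V=V_1\cup\dots\cup V_r$. Write $x_i=|V_i|$ and $c=\sum_{i<i'}H(V_i,V_{i'})$. The choice of $v_i$ gives
\begin{equation}\label{eq:F}
	H(V_i)+H(V_i,R_{i+1})\ge x_i^2\,,
\end{equation}
and summing over $i$ we obtain
\begin{equation}\label{eq:Fsum}
	H(V)-c=\sum_iH(V_i)+c\ge\sum_ix_i^2\ge\frac{|V|^2}r\,.
\end{equation}

Our plan is to select classes at random. The difficulty is that they need not have equal measure, while the set we seek must have measure exactly $s$. The next lemma bounds their imbalance in terms of $D=H(V)-r$.

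\begin{lemma}\label{lem:useful}
In a minimal $(r,s)$-counterexample we have $r\ge2$ and $s<r$, and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item Every point $x$ satisfies $\overline d(x)\ge1$.
\item If $s\le r-2$, then $|\overline N(x)\cup\overline N(x')|\ge2$ for all adjacent points $x$ and $x'$.
\item $c+\sum_i(x_i-1)^2\le D$ and $D>0$.
\item $\sum_{i\colon x_i>1}(x_i^2-x_i)\le D$ and $\sum_i|x_i-1|\le2D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1$ there are no edges and $H(S)=s^2=\phi(s)$, while $s=r$ is excluded by~\eqref{eq:Fsum}.

If (ii) fails, then $N(x)\cap N(x')$ contains a $K_{r-1}$-free set of measure $r-2$, which is an $(r-2,s)$-counterexample. The same argument applied to $N(x)$ proves (i) when $s\le r-1$.

So let $s=r-1+t$ with $0<t<1$, and suppose that (i) fails. Then $x_1=1-u$ for some $u>0$, and $R_2$ is a $K_r$-free set of measure $r-1+u$. If $u\ge t$, then by~\eqref{eq:Fsum} any $S\subseteq R_2$ of measure $s$ has $H(S)\ge s^2/(r-1)\ge\phi(s)$. If $u<t$, let $f$ be $1$ on $R_2$ and $\mu=(t-u)/x_1<1$ on $V_1$. Then $|f|=s$, and by~\eqref{eq:F} and~\eqref{eq:Fsum}
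\[
	H(f)\ge H(R_2)+\mu^2\big(H(V_1)+H(V_1,R_2)\big)\ge r-1+2u+(t-u)^2\ge\phi(s)\,.
\]
Both conclusions are impossible, so (i) holds.

The first part of (iii) follows from~\eqref{eq:Fsum}. If $D=0$, then it shows together with~\eqref{eq:F} that the classes are independent sets of measure $1$. In this case $\lfloor s\rfloor$ classes and a part of another one form a set $S$ with $H(S)\ge\phi(s)$. Hence $D>0$.

Finally, (i) and~\eqref{eq:F} give $H(V_i,V)\ge\max\{x_i,x_i^2\}$. Summing over $i$ proves the first part of (iv). The second part follows because $\sum_i(x_i-1)=0$.
\end{proof}

For $m\ge2$ and $0\le b<m$, by \emph{random weights of total $b$} we mean a uniformly random permutation $(w_1,\dots,w_m)$ of $(1,\dots,1,\{b\},0,\dots,0)$, where there are $\lfloor b\rfloor$ ones. For $i\ne i'$ we have
\begin{equation}\label{eq:weights}
	\EE w_i=\frac bm\,,\qquad\EE w_i^2=\frac{\phi(b)}m\,,\qquad\EE w_iw_{i'}=\frac{b^2-\phi(b)}{m(m-1)}\,.
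\end{equation}
When $s/r$ is large enough, we can afford to make all classes equal before selecting them.

\begin{proposition}\label{prop:all}
If $s^2/\phi(s)\ge(3r+1)/4$, then there is no $(r,s)$-counterexample.
\end{proposition}

\begin{proof}
The hypothesis is preserved when $r$ decreases, so we may consider a minimal counterexample. In each class with $x_i>1$ keep a proportion $1/x_i$ of every interval. Use the remainder to fill up the classes of measure less than $1$. This gives a partition $V=U_1\cup\dots\cup U_r$ into sets of measure $1$.

For a class with $x_i>1$ we have $H(V_i)-H(U_i)\le x_i^2-1\le2(x_i^2-x_i)$, and for the other classes $H(U_i)\ge H(V_i)$. By parts (iii) and (iv) of Lemma~\ref{lem:useful},
\[
	a:=\sum_iH(U_i)\ge\sum_iH(V_i)-2D=r+D-2c-2D\ge r-3D\,.
\]
Take random weights $w_1,\dots,w_r$ of total $s$ and let $f$ equal $w_i$ on $U_i$. Then $|f|=s$. The hypothesis says that $s^2-\phi(s)\ge\frac34(r-1)\phi(s)$, so~\eqref{eq:weights} yields
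\begin{align*}
	\EE H(f)&=\frac{\phi(s)}r\,a+\frac{s^2-\phi(s)}{r(r-1)}\,(r+D-a)\\
	&\ge\frac{\phi(s)}r\cdot\frac{a+3r+3D}4\ge\phi(s)\,,
\end{align*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $s=\alpha r$. As $\phi(s)\le s$, Proposition~\ref{prop:all} applies when $\alpha\ge\frac34+\frac1{4r}$. This settles the theorem for $r\ge5$. The function $s^2/\phi(s)$ is non-decreasing, and for $r=2,3,4$ its values at $s=4r/5$ are $32/17$, $8/3$, and $64/19$. These exceed $7/4$, $5/2$, and $13/4$, respectively.
\end{proof}

Close to $\alpha=1/2$ it is too expensive to make all classes equal. Instead we always select the few classes that are far from being typical, and choose among the others at random.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume $\gamma<1/2$. Implicit constants in this proof depend only on $\gamma$. If the theorem fails, then there are $(r,s)$-counterexamples with $s\ge(\frac12+\gamma)r$ and $s$ arbitrarily large. Passing to a minimal one preserves this inequality, and $r\ge s$ remains large. By Proposition~\ref{prop:all} the ratio $\alpha=s/r$ is then at most $4/5$, so all parts of Lemma~\ref{lem:useful} apply. Set $K=256/\gamma^5$.

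We consider partitions $V=Y\cup\bigcup_{i\in I}U_i$ with $I\subseteq\{1,\dots,r\}$ and $U_i\subseteq V_i$. For such a partition put
\[
	m=|I|\,,\quad j=r-m\,,\quad y=|Y|-j\,,\quad\sigma=\sum_{i\in I}(|U_i|-1)^2\,,\quad c'=\sum_{i<i'}H(U_i,U_{i'})\,,
\]
and $\Lambda=\Lambda_1+\Lambda_2$, where
\[
	\Lambda_1=H(Y,V)-j-2y\qquad\text{and}\qquad\Lambda_2=H(Y,V)+\sum_{i\in I}H(U_i)+c'-r\,.
\]
Note that $\sum_{i\in I}(|U_i|-1)=-y$ and $c'\le c\le D$. If $U_i=V_i$ for all $i\in I$, then $\Lambda_2\ge0$ by~\eqref{eq:Fsum}.

\begin{claim}\label{cl:partition}
There is such a partition with
\begin{enumerate}[label=(\alph*)]
\item $j\le4K$, $\;0\le y\le\min\{D,4/\gamma^2\}$, and $H(Y,V\setminus Y)\le3D$,
\item $\sigma\le\min\{D,\gamma^2D^2/4\}$,
\item $\Lambda\ge-\gamma D/2$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:partition}]
If $D\ge4/\gamma^2$, we take $Y=\varnothing$ and $U_i=V_i$ for all $i$, and use Lemma~\ref{lem:useful}(iii). So assume $D<4/\gamma^2$ and put $\eta=D/K<\gamma^3/64$.

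For $x\in V_i$ let $g(x)=|\overline N(x)\setminus V_i|$, and let $g_i=\int_{V_i}g$. Then $\sum_ig_i=2c\le2D$. Define
\[
	I=\{i\colon|x_i-1|+g_i\le\eta\}\,,\qquad Y_0=\bigcup_{i\notin I}V_i\,,\qquad L=j-|Y_0|=\sum_{i\in I}(x_i-1)\,.
\]
Lemma~\ref{lem:useful}(iv) gives $j\le4K$ and $|L|\le D$. Let $X$ be the set of points $x\notin Y_0$ with $g(x)\ge1-\gamma/2$, and observe that $|X\cap V_i|\le2g_i$.

In each of the three cases below we choose a set $Z\subseteq V\setminus Y_0$ of measure $\max\{L,0\}$, put $Y=Y_0\cup Z$ and $U_i=V_i\setminus Z$, and verify (c). In all cases $y=\max\{-L,0\}$.

\smallskip
\emph{Case 1: $L\le0$.} Here $Z=\varnothing$ and $\Lambda_2\ge0$. By~\eqref{eq:F},
\[
	H(Y,V)\ge\sum_{i\notin I}x_i^2\ge\sum_{i\notin I}(2x_i-1)=j+2y\,,
\]
so $\Lambda_1\ge0$ as well.

\smallskip
\emph{Case 2: $0<L\le|X|$.} We take any $Z\subseteq X$ of measure $L$. Since $|Y|=j$, Lemma~\ref{lem:useful}(i) gives $\Lambda_1\ge\int_Z(\overline d-1)$. To estimate $\Lambda_2$ we compare with the partition into $Y_0$ and the classes $V_i$, for which it is non-negative. Moving $Z$ increases the first term of $\Lambda_2$ by $\int_Z\overline d$. It decreases the second by at most $2\int_Z(\overline d-g)$ and the third by at most $\int_Zg$. Hence $\Lambda_2\ge\int_Z(g-\overline d)$ and
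\[
	\Lambda\ge\int_Z(g-1)\ge-\gamma L/2\ge-\gamma D/2\,.
\]

\smallskip
\emph{Case 3: $L>|X|$.} We have $\sum_{i\in I}(|V_i\setminus X|-1)=L-|X|$. So we can remove a total measure of $L-|X|$ from those sets $V_i\setminus X$ whose measure exceeds $1$, without any of them dropping below~$1$. Let $Z$ consist of $X$ and the removed points.

If $x,x'\in U_i$ are adjacent, then $g(x)+g(x')\ge2-x_i\ge1-\eta$ by Lemma~\ref{lem:useful}(ii). As neither point is in $X$, both satisfy $g\ge\gamma/2-\eta\ge\gamma/4$. The points of $V_i$ with this property have measure at most $4g_i/\gamma$. Using $\sum_{i\in I}|U_i|=m$ we infer
\[
	\sum_{i\in I}H(U_i)\ge\sum_{i\in I}\Big(|U_i|^2-\frac{16g_i^2}{\gamma^2}\Big)\ge m-\frac{32\eta D}{\gamma^2}\ge m-\frac{\gamma D}2\,.
\]
Together with $H(Y,V)\ge|Y|=j$ this proves (c).

\smallskip
It remains to check (b) and the last part of (a). In all three cases we have $\big||U_i|-1\big|\le2\eta$ for every $i\in I$, and these deviations sum to at most $2D+|Z|\le3D$. Thus $\sigma\le6\eta D=6D^2/K$, which implies (b). Moreover, $H(Y,V\setminus Y)\le c+\sum_{i\in I}|Z\cap V_i||U_i|\le3D$.
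\end{proof}

Fix a partition as in the claim and abbreviate
\[
	A=H(Y)-j-2y\,,\qquad B=H(Y,V\setminus Y)\,,\qquad a=\sum_{i\in I}H(U_i)-m+2y\,.
\]
Then
\begin{equation}\label{eq:DL}
	D=A+2B+a+2c'\qquad\text{and}\qquad\Lambda=2A+2B+a+c'\,.
\end{equation}
We have $a=\sigma-2\sum_ie(U_i)$, and~\eqref{eq:F} gives $2\sum_ie(V_i)\le c$. Hence $|a|\le D$.

Take random weights $(w_i)_{i\in I}$ of total $s-j$, and let $f$ be $1$ on $Y$ and $w_i$ on $U_i$. Denote the three expectations in~\eqref{eq:weights} by $p_1$, $p_2$, and $p_3$. Then $p_2\le p_1$ and $p_2m=\phi(s)-j$, so
\begin{align}
	\EE H(f)&=H(Y)+2p_1B+p_2\sum_{i\in I}H(U_i)+2p_3c'\notag\\
	&\ge\phi(s)+2(1-p_1)y+A+2p_1B+p_2a+2p_3c'\,.\label{eq:lower}
\end{align}

For an upper bound we write $|f|=s+z$. Here
\[
	z=(1-p_1)y+\xi\,,\qquad\text{where}\quad\xi=\sum_{i\in I}(w_i-p_1)(|U_i|-1)\,.
\]
The weights have a common variance $\nu\le1/4$ and pairwise covariance $-\nu/(m-1)$. Therefore $\EE\xi=0$ and $\EE\xi^2\le\sigma$. If $z\le0$, then increasing $f$ until $|f|=s$ shows $H(f)<\phi(s)$. If $z>0$, then scaling $f$ down shows
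\[
	H(f)<\phi(s)(1+z/s)^2\le\phi(s)+2z+z^2/s\,.
\]
Since $2\,\EE\max\{\xi,0\}=\EE|\xi|\le\sqrt\sigma$, it follows that
\begin{equation}\label{eq:upper}
	\EE H(f)\le\phi(s)+2(1-p_1)y+\sqrt\sigma+\frac{y^2+\sigma}s\,.
\end{equation}

As $j\le4K$, we have $p_1,p_2=\alpha+O(1/r)$ and $p_3=\alpha^2+O(1/r)$. Furthermore, $B$, $|a|$, $c'$, $y^2$, and $\sigma$ are all $O(D)$. So~\eqref{eq:lower}, \eqref{eq:upper}, and part (b) of the claim give
\[
	A+2\alpha B+\alpha a+2\alpha^2c'\le\frac{\gamma D}2+O(D/r)\,.
\]
On the other hand, by~\eqref{eq:DL} the left-hand side equals
\[
	(1-\alpha)\Lambda+(2\alpha-1)\big(D-(1-\alpha)c'\big)\ge-\frac{\gamma D}4+\alpha(2\alpha-1)D\ge\frac{3\gamma D}4\,.
\]
Because $D>0$, this is a contradiction for large $r$.
\end{proof}

\end{document}
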